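\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Semigroups in the Gordon--Hedenmalm class]{Semigroups in the Gordon--Hedenmalm class via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, G\'omez-Cabello and Rodr\'iguez-Piazza proved that a semigroup $\{\Phi_t\}_{t\ge0}$ in the Gordon--Hedenmalm class induces a strongly continuous semigroup of composition operators on $\mathcal H^p$, $1\le p<\infty$, exactly when it is continuous, and that $\Phi_t$ then tends to the identity uniformly on every half-plane $\Re s>\varepsilon>0$. We give a short proof, valid for all these $p$ at once. A Schwarz lemma at infinity shows that a semigroup of characteristic one, continuous or not, stays within $O(t)$ of a semigroup of translations. The theorem is thereby reduced to the continuity of one additive function. The same estimate, together with Euler's polygon method, yields their description of the infinitesimal generators.
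\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hardy spaces of Dirichlet series go back to Hedenmalm, Lindqvist and Seip \cite{HLS} for $p=2$ and to Bayart \cite{Bayart} for general $p$; the books \cite{DGMS,QQ} give full accounts. The symbols of the bounded composition operators on $\mathcal H^2$ were identified by Gordon and Hedenmalm \cite{GH}, and they form the class defined next. We write $\C_\theta=\{s\in\C:\Re s>\theta\}$ and $\C_+=\C_0$. An analytic function is called a \emph{Dirichlet series}, and is said to belong to $\mathcal D$, if it is the sum of a convergent series $\sum_{n\ge1}a_nn^{-s}$ on some half-plane $\C_\theta$.

\begin{definition}
The \emph{Gordon--Hedenmalm class} $\mathcal G$ consists of the analytic maps $\Phi:\C_+\to\C_+$ of the form
\[
\Phi(s)=c_\Phi s+\varphi(s),\qquad c_\Phi\in\N\cup\{0\},\quad\varphi\in\mathcal D,
\]
subject to $\Phi(\C_+)\subset\C_{1/2}$ when $c_\Phi=0$. The integer $c_\Phi$ is the \emph{characteristic} of $\Phi$.
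\end{definition}

In the unit disc, the link between semigroups of analytic self-maps and semigroups of composition operators is due to Berkson and Porta \cite{BP}. Its counterpart for Dirichlet series was found by Contreras, G\'omez-Cabello and Rodr\'iguez-Piazza \cite{CGR}. The purpose of this note is to give simpler proofs of their two main theorems. The first is \cite[Theorems 4.4 and 4.6]{CGR}.

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:A}
Fix $1\le p<\infty$, let $\{\Phi_t\}_{t\ge0}$ be a semigroup in $\mathcal G$, and put $T_tf=f\circ\Phi_t$. The following are equivalent.
\begin{enumerate}[a)]
\item The $T_t$ form a strongly continuous semigroup on $\mathcal H^p$.
\item The semigroup $\{\Phi_t\}_{t\ge0}$ is continuous.
\item For each $\varepsilon>0$, $\sup_{s\in\C_\varepsilon}|\Phi_t(s)-s|\to0$ as $t\to0^+$.
\end{enumerate}
\end{theorem}

The second is \cite[Theorem 5.1]{CGR}.

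\begin{theorem}[see Section \ref{sec:generator}]\label{thm:B}
For an analytic function $H:\C_+\to\overline{\C_+}$, the following are equivalent.
\begin{enumerate}[a)]
\item Some continuous semigroup in $\mathcal G$ has $H$ as its infinitesimal generator.
\item $H\in\mathcal H^\infty(\C_\varepsilon)$ for each $\varepsilon>0$.
\item $H\in\mathcal D$.
\end{enumerate}
\end{theorem}

The difficult step in Theorem \ref{thm:A} is to recover the convergence of $\Phi_t$ from that of the functions $m^{-\Phi_t}$. In \cite{CGR} this is done with Bayart's version of Montel's theorem, followed by a Baire category argument and the irrationality of $\log3/\log2$ to control the branch of the logarithm. The converse is obtained there from weak compactness and the equivalence of weak and strong continuity for operator semigroups, with a separate argument for $p=1$. For Theorem \ref{thm:B}, one direction passes through the domain of the generator of $\{T_t\}$, and the other through a fixed point in a space of curves of Dirichlet series. The sequels \cite{CGR2,CGR3} build on these theorems, and we know of no other proof of them. In \cite{CGR2}, harmonic measure is used to improve Theorem \ref{thm:A}\,c) to uniform convergence on all of $\C_+$; that refinement is not treated here.

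Our proofs rest on one inequality. If the maps $\Phi_t$ have characteristic $1$ and $a(t)$ is the constant term of $\Phi_t(s)-s$, then $a$ is additive, and there is $\lambda\ge0$ such that
\begin{equation}\label{eq:intro}
|\Phi_t(s)-s-a(t)|\le\frac{2\lambda t}{2^{\Re s}-1},\qquad s\in\C_+,\ t\ge0.
\end{equation}
No regularity in $t$ is needed for this. The reason is that a Dirichlet series with nonnegative real part is controlled by the real part of its constant term, and a nonnegative additive function is automatically linear. Given \eqref{eq:intro}, each condition of Theorem \ref{thm:A} is quickly seen to mean that $a(t)\to0$. Beyond the basic properties of $\mathcal H^p$, we quote only the maximum principle in a half-plane and the fact, also used in \cite{CGR}, that a symbol of positive characteristic induces a contraction.

Some ingredients already appear in \cite{CGR}: the multiplicativity of the characteristic, the use of the point $1/4$ to rule out characteristic zero, and the additivity of $a$. The last is obtained in \cite[Section 6]{CGR} for continuous semigroups, after the main theorems, in order to study Koenigs functions. What is new here is to use it first, before any continuity is known, in combination with the Schwarz lemma.

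Section \ref{sec:prelim} contains the background and the Schwarz lemma. We prove \eqref{eq:intro} in Section \ref{sec:semigroups}, Theorem \ref{thm:A} in Section \ref{sec:operators}, and Theorem \ref{thm:B} in Section \ref{sec:generator}. No result of \cite{CGR} is used.

\section{Dirichlet series and the spaces $\mathcal H^p$}\label{sec:prelim}

\subsection{Dirichlet series}
If $\varphi(s)=\sum a_nn^{-s}$ belongs to $\mathcal D$, the series converges absolutely far enough to the right. Hence, for every $N\ge1$,
\begin{equation}\label{eq:asymp}
\varphi(s)=\sum_{n\le N}a_nn^{-s}+O\big((N+1)^{-\Re s}\big)\qquad\text{as }\Re s\to+\infty.
\end{equation}
We call $a_1$ the \emph{constant term} of $\varphi$.

By the Phragm\'en--Lindel\"of principle \cite[Chapter VI, \S4]{Conway}, a bounded analytic function on $\C_+$ has modulus at most $1$ as soon as its modulus has upper limit at most $1$ at each point of the imaginary axis. We use this in the following form.
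\begin{enumerate}
\item[(PL)] If $F$ is analytic on $\C_+$, bounded on some $\C_\theta$, and $|F(s)|\le e^{c\Re s}$ on $\C_+$ for some $c\ge0$, then $|F|\le1$ on $\C_+$.
\end{enumerate}

The next lemma is the classical Borel--Carath\'eodory form of the Schwarz lemma, with $2^{-s}$ playing the part of the variable of the disc. We claim no novelty for it. The positivity statement goes back to \cite{GH}, and the resulting boundedness on each $\C_\varepsilon$ is in \cite{QS}.

\begin{lemma}\label{lem:schwarz}
Let $\varphi\in\mathcal D$ be analytic on $\C_+$ with constant term $a$. Suppose that $\Re(cs+\varphi(s))\ge0$ on $\C_+$ for some $c\ge0$. Then $\Re\varphi\ge0$, $\Re a\ge0$, and
\begin{equation}\label{eq:schwarz}
|\varphi(s)-a|\le\frac{2\Re a}{2^{\Re s}-1},\qquad s\in\C_+.
\end{equation}
\end{lemma}

\begin{proof}
Applying (PL) to $e^{-\varphi}$ gives $\Re\varphi\ge0$, and so $\Re a\ge0$ by \eqref{eq:asymp}. To prove \eqref{eq:schwarz} we may assume that $\Re a>0$, by considering $\varphi+\delta$ and letting $\delta\to0^+$. Put
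\[
F(s)=2^s\,\frac{\varphi(s)-a}{\varphi(s)+\overline a}.
\]
The denominator has modulus at least $\Re a$, so $F$ is analytic on $\C_+$ and, by \eqref{eq:asymp} with $N=1$, bounded on some $\C_\theta$. Since $|\varphi+\overline a|^2-|\varphi-a|^2=4\Re\varphi\,\Re a\ge0$, we also have $|F(s)|\le2^{\Re s}$. By (PL), $|F|\le1$. Therefore
\[
2^{\Re s}|\varphi(s)-a|\le|\varphi(s)+\overline a|\le|\varphi(s)-a|+2\Re a.\qedhere
\]
\end{proof}

\subsection{The spaces $\mathcal H^p$ and their composition operators}
For $\varepsilon\ge0$, $\mathcal H^\infty(\C_\varepsilon)$ is the space of functions in $\mathcal D$ that are analytic and bounded on $\C_\varepsilon$. We write $\mathcal H^\infty=\mathcal H^\infty(\C_+)$ and $\|f\|_\infty=\sup_{\C_+}|f|$. By Bohr's theorem, the series of a function in $\mathcal H^\infty(\C_\varepsilon)$ converges throughout $\C_\varepsilon$. In view of Lemma \ref{lem:schwarz}, it thus makes no difference in the statements of the introduction whether the series are required to converge on some half-plane or on all of $\C_+$.

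For $1\le p<\infty$, the space $\mathcal H^p$ is the completion of the Dirichlet polynomials for the norm $\|\cdot\|_p$ of their Bohr lifts in $L^p(\T^\infty)$, taken with respect to the Haar probability measure. We need the following standard facts \cite{Bayart,HLS,QQ}.
\begin{enumerate}
\item[(H1)] The elements of $\mathcal H^p$ are Dirichlet series convergent on $\C_{1/2}$, and evaluation at any point of $\C_{1/2}$ is continuous. Moreover, $\|n^{-s}\|_p=1$ and $\|\sum a_nn^{-s}\|_2^2=\sum|a_n|^2$.
\item[(H2)] $\mathcal H^\infty\subset\mathcal H^p$, and the Bohr lift of $f\in\mathcal H^\infty$ is bounded by $\|f\|_\infty$ almost everywhere. In particular $\|f\|_p\le\|f\|_\infty$, and
\[
\|f\|_p\le\|f\|_2\quad(p\le2),\qquad\|f\|_p^p\le\|f\|_\infty^{p-2}\|f\|_2^2\quad(p\ge2).
\]
\end{enumerate}
The only result on composition operators that we quote is the following; see also \cite[Section 8.10]{QQ}.

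\begin{theorem}[Gordon--Hedenmalm \cite{GH}, Bayart \cite{Bayart}]\label{thm:contraction}
If $\Phi\in\mathcal G$, $c_\Phi\ge1$ and $1\le p<\infty$, then $f\circ\Phi\in\mathcal H^p$ and $\|f\circ\Phi\|_p\le\|f\|_p$ for all $f\in\mathcal H^p$.
\end{theorem}

\section{Semigroups of analytic functions}\label{sec:semigroups}

\begin{definition}
A \emph{semigroup in $\mathcal G$} is a family $\{\Phi_t\}_{t\ge0}\subset\mathcal G$ with $\Phi_0=\mathrm{id}$ and $\Phi_{t+u}=\Phi_t\circ\Phi_u$ for $t,u\ge0$. It is \emph{continuous} if $\Phi_t\to\mathrm{id}$ locally uniformly on $\C_+$ as $t\to0^+$.
\end{definition}

For such a family we write $\Phi_t(s)=c_ts+\varphi_t(s)$, and $a(t)$ denotes the constant term of $\varphi_t$. A function $a$ on $[0,\infty)$ is \emph{additive} if $a(t+u)=a(t)+a(u)$ for all $t,u\ge0$.

\begin{proposition}\label{prop:key}
For any semigroup in $\mathcal G$, either $c_t=0$ for arbitrarily small $t>0$, or $c_t=1$ for all $t$. In the second case $a$ is additive and, with $\lambda=\Re a(1)$,
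\begin{equation}\label{eq:key}
|\Phi_t(s)-s-a(t)|\le\frac{2\lambda t}{2^{\Re s}-1},\qquad s\in\C_+,\ t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:schwarz}, each $\varphi_t$ has nonnegative real part and is bounded on $\C_{1/2}$. For real $x\ge1$, the semigroup law reads
\begin{equation}\label{eq:law}
c_{t+u}x+\varphi_{t+u}(x)=c_tc_ux+c_t\varphi_u(x)+\varphi_t(\Phi_u(x)).
\end{equation}
Here $\Phi_u(x)\in\C_{1/2}$: this follows from the definition of $\mathcal G$ if $c_u=0$, and from $\Re\varphi_u\ge0$ otherwise. Dividing by $x$ and letting $x\to+\infty$, we get $c_{t+u}=c_tc_u$. Hence $c_t=(c_{t/n})^n$ for all $n\in\N$. If some $c_t$ vanishes, so do all the $c_{t/n}$. If none does, each $c_t$ is a positive integer that is an $n$th power for every $n$, so $c_t=1$.

In the second case the terms in $x$ cancel in \eqref{eq:law}, and $\Re\Phi_u(x)\ge x$. Letting $x\to+\infty$ gives $a(t+u)=a(u)+a(t)$. The function $\Re a$ is additive and nonnegative, hence nondecreasing. It equals $\lambda t$ for rational $t$, and therefore for all $t$. Now \eqref{eq:key} is \eqref{eq:schwarz} for $\varphi_t$.
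\end{proof}

The imaginary part of $a$ need not be continuous. To deal with it we use the familiar argument that the circle has no small subgroups.

\begin{lemma}\label{lem:additive}
If $b:[0,\infty)\to\C$ is additive and $e^{b(t)}\to1$ as $t\to0^+$, then $b(t)\to0$ as $t\to0^+$.
\end{lemma}

\begin{proof}
Otherwise $|b(t_k)|\ge\eta$ for some $\eta\in(0,1]$ and some $t_k\to0^+$. Let $n_k\ge1$ be the integer part of $|b(t_k)|/\eta$. Then $t_k/n_k\to0^+$, while $b(t_k/n_k)=b(t_k)/n_k$ lies in the annulus $\eta\le|z|\le2\eta$. On this compact set $e^z-1$ has no zeros, so it is bounded away from $0$. This contradicts the hypothesis.
\end{proof}

\section{Semigroups of composition operators}\label{sec:operators}

A semigroup $\{T_t\}_{t\ge0}$ of operators on a Banach space is \emph{strongly continuous} if each $T_t$ is bounded and $T_tf\to f$ in norm as $t\to0^+$, for every $f$. We prove Theorem \ref{thm:A} with a fourth condition added.

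\begin{theorem}\label{thm:main}
Fix $1\le p<\infty$, let $\{\Phi_t\}_{t\ge0}$ be a semigroup in $\mathcal G$, and put $T_tf=f\circ\Phi_t$. Each of the conditions \textup{a)}, \textup{b)}, \textup{c)} of Theorem \ref{thm:A} is equivalent to
\begin{enumerate}
\item[d)] $c_t=1$ for all $t$, and $a(t)\to0$ as $t\to0^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Each of a) and b) implies d).} If $c_t=0$, then $\Phi_t(\C_+)\subset\C_{1/2}$. This gives $|\Phi_t(1/4)-1/4|>1/4$ and, under a), by (H2),
\[
\|T_t(2^{-s})\|_p\le\|2^{-\Phi_t}\|_\infty\le2^{-1/2}<1=\|2^{-s}\|_p.
\]
So neither hypothesis allows $c_t=0$ for arbitrarily small $t$, and we are in the second case of Proposition \ref{prop:key}. Both hypotheses also give $2^{-\Phi_t(1)}\to2^{-1}$ as $t\to0^+$; under a), use the continuity of evaluation at $1$. But $\Phi_t(1)=1+a(t)+O(t)$ by \eqref{eq:key}. Hence $2^{-a(t)}\to1$, and Lemma \ref{lem:additive}, applied to $-a\log2$, gives $a(t)\to0$.

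\smallskip
\emph{d) implies c), and c) implies b).} By \eqref{eq:key},
\[
\sup_{s\in\C_\varepsilon}|\Phi_t(s)-s|\le|a(t)|+\frac{2\lambda t}{2^\varepsilon-1}\longrightarrow0.
\]
The second implication is trivial.

\smallskip
\emph{d) implies a).} By Theorem \ref{thm:contraction}, the $T_t$ form a semigroup of contractions on $\mathcal H^p$. Dirichlet polynomials are dense, so it suffices to fix $n$ and show that $g_t=T_t(n^{-s})=n^{-\Phi_t}$ tends to $n^{-s}$ in $\mathcal H^p$. The Dirichlet series $g_t$ is bounded by $1$ on $\C_+$. Also $n^xg_t(x)=n^{-\varphi_t(x)}\to n^{-a(t)}$ as $x\to+\infty$, so by \eqref{eq:asymp} its first nonzero coefficient is the $n$th, and equals $n^{-a(t)}$. Thus
\[
\|g_t-n^{-s}\|_2^2=\|g_t\|_2^2+1-2\Re n^{-a(t)}\le2-2\Re n^{-a(t)}\longrightarrow0.
\]
Since $\|g_t-n^{-s}\|_\infty\le2$, (H2) gives $\|g_t-n^{-s}\|_p\to0$.
\end{proof}

\begin{remark}
An additive function that is continuous at $0$ is linear. So for a continuous semigroup $a(t)=ta(1)$, and the convergence in c) has the explicit rate
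\[
\sup_{s\in\C_\varepsilon}|\Phi_t(s)-s|\le\Big(|a(1)|+\frac{2\Re a(1)}{2^\varepsilon-1}\Big)\,t.
\]
\end{remark}

\section{The infinitesimal generator}\label{sec:generator}

The \emph{infinitesimal generator} of a continuous semigroup is the function
\[
H(s)=\lim_{t\to0^+}\frac{\Phi_t(s)-s}{t},\qquad s\in\C_+.
\]
The limit always exists \cite{BP}, although we shall not need this. We use two closure properties of $\mathcal D$. They are easy cases of \cite[Theorem A]{GH} and of Bayart's Montel theorem \cite{Bayart}, and we include their proofs.

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item If $f\in\mathcal D$ is analytic on $\C_+$ and $\Phi\in\mathcal G$ has characteristic $1$, then $f\circ\Phi\in\mathcal D$.
\item If a bounded sequence $\{f_k\}$ in $\mathcal H^\infty(\C_1)$ converges pointwise on $\C_1$ to $f$, then $f$ is the sum of a convergent Dirichlet series on $\C_2$.
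\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $f=\sum a_nn^{-s}$ and $\Phi(s)=s+\varphi(s)$. The series $g=\sum b_nn^{-s}$ with $N_\sigma(g):=\sum|b_n|n^{-\sigma}<\infty$ form a Banach algebra. There is $K$ such that $N_\sigma(\varphi)\le K$ for all large $\sigma$. Then $n^{-\Phi}=n^{-s}\exp(-\varphi\log n)$ satisfies $N_\sigma(n^{-\Phi})\le n^{K-\sigma}$. For $\sigma$ large enough, $\sum a_nn^{-\Phi}$ therefore converges in the algebra, and its sum is $f\circ\Phi$ on $\C_\sigma$.

(2) Let $M$ bound the $f_k$ on $\C_1$. By (H1) and (H2), applied to $f_k(1+\cdot)$ with $p=2$, the $n$th coefficient of $f_k$ has modulus at most $Mn$. Pass to a subsequence along which every coefficient converges, and apply dominated convergence at each $s\in\C_2$.
\end{proof}

The flow of $H$ will be obtained as a limit of Euler polygons. Such product formulas are classical; for holomorphic semigroups see Reich and Shoikhet \cite{RS}. They suit our problem because each Euler step already belongs to $\mathcal G$.

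\begin{proof}[Proof of Theorem \ref{thm:B}]
Condition b) contains c), and c) implies b) by Lemma \ref{lem:schwarz}.

\smallskip
\emph{a) implies c).} By Theorem \ref{thm:main}, $c_t=1$ for all $t$. The Dirichlet series $f_k=k\varphi_{1/k}$ converge pointwise to $H$. Since $ka(1/k)=a(1)$, inequality \eqref{eq:key} gives $|f_k-a(1)|\le2\lambda$ on $\C_1$. Hence $H\in\mathcal D$ by Lemma \ref{lem:closure}(2).

\smallskip
\emph{b) implies a).} Given $\varepsilon>0$, let $M$ and $L$ bound $|H|$ and $|H'|$ on $\C_\varepsilon$; the bound $L$ comes from Cauchy's estimate. The solution of $\dot z=H(z)$ with $z(0)=s\in\C_\varepsilon$ has nondecreasing real part, hence speed at most $M$, and so it exists for all $t\ge0$. Call it $\Phi_t(s)$. Uniqueness of solutions gives the semigroup law. From
\[
\Phi_t(s)-s=\int_0^tH(\Phi_u(s))\,du
\]
we see that $|\Phi_t(s)-s|\le Mt$ on $\C_\varepsilon$ and that $(\Phi_t(s)-s)/t\to H(s)$. It remains to prove that $\Phi_t\in\mathcal G$.

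Fix $t>0$ and $k\in\N$, and put $h=t/k$ and $\Psi(s)=s+hH(s)$. As $\Re H\ge0$, the map $\Psi$ sends each $\C_\varepsilon$ into itself. Its iterates satisfy $\Psi^{j+1}=\Psi^j+h\,H\circ\Psi^j$. By Lemma \ref{lem:closure}(1) and induction, they all belong to $\mathcal G$ with characteristic $1$, and $|\Psi^k(s)-s|\le Mt$ on $\C_\varepsilon$. On $\C_\varepsilon$ the map $\Psi$ has Lipschitz constant at most $1+Lh$, and
\[
|\Phi_h(s)-\Psi(s)|\le\int_0^h|H(\Phi_u(s))-H(s)|\,du\le LMh^2.
\]
Thus the errors $e_j=\sup_{\C_\varepsilon}|\Phi_{jh}-\Psi^j|$ satisfy $e_0=0$ and $e_{j+1}\le LMh^2+(1+Lh)e_j$, whence
\[
\sup_{\C_\varepsilon}|\Phi_t-\Psi^k|=e_k\le kLMh^2(1+Lh)^k\le\frac{LMt^2e^{Lt}}{k}.
\]
Letting $k\to\infty$ shows that $\Phi_t$ is analytic on each $\C_\varepsilon$. Taking $\varepsilon=1$, Lemma \ref{lem:closure}(2) gives $\Phi_t-\mathrm{id}\in\mathcal D$. Hence $\Phi_t\in\mathcal G$.
\end{proof}

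\end{document}
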